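\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathbb{I}}
\renewcommand{\d}{\mathsf{d}}
\renewcommand{\k}{\mathsf{k}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\f}{\mathsf{f}}
\newcommand{\rs}{\mathsf{r}}
\newcommand{\cd}{\mathsf{c}_{\mathsf{d},\mathsf{s}}}
\newcommand{\Fr}{\mathsf{F}}
\newcommand{\Qr}{\mathsf{Q}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\la}{\lambda}
\newcommand{\nab}{\nabla}
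\newcommand{\zg}{|z|^\gamma}
\newcommand{\indic}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Commutator estimates by complex transport]{Sharp commutator estimates for Coulomb and Riesz modulated energies by complex transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the sharp estimates of Rosenzweig and Serfaty, global and localized, for the derivatives of any order of the Coulomb or super-Coulomb Riesz modulated energy along a transport. The transport parameter is taken complex. After a change of variables, a single $L^2$ energy estimate bounds the variation of the modulated energy on a disk, and Cauchy's inequality then gives all orders at once. The point charges are handled by an exact identity, so that no induction on the order, elliptic regularity theory or singular integral theory is needed. The resulting inequalities are stronger than the original ones: at order $n$, they involve only the Lipschitz norm of the transport, with constant $C^nn!$.
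\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
Let $\d\ge1$ and $\d-2\le\s<\d$. We work with the Coulomb ($\s=\d-2$) and super-Coulomb interactions
\begin{equation}
\g(x)=\begin{cases}\frac1\s|x|^{-\s}, & \s\ne0,\\ -\log|x|, & \s=0.\end{cases}
\end{equation}
Throughout, $X_N=(x_1,\dots,x_N)$ is a configuration of distinct points of $\R^\d$, and $\mu$ is a real density, not necessarily nonnegative, such that
\begin{equation}\label{eq:mu}
\mu\in L^1\cap L^\infty(\R^\d),\qquad \int_{\R^\d}\mu=1,\qquad \int_{(\R^\d)^2}|\g(x-y)|\,d|\mu|^{\otimes2}<\infty .
\end{equation}
The last condition is automatic if $\s>0$. Writing $\triangle$ for the diagonal, the \emph{modulated energy} is
\begin{equation}
\Fr_N(X_N,\mu)\coloneqq\frac12\int_{(\R^\d)^2\setminus\triangle}\g(x-y)\,d\nu_N^{\otimes2},\qquad \nu_N\coloneqq\frac1N\sum_{i=1}^N\delta_{x_i}-\mu .
\end{equation}
If the points and the background are both moved by $\I+tv$, where $v:\R^\d\to\R^\d$ is Lipschitz, this energy becomes
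\begin{equation}\label{eq:Ft}
\Fc(t)\coloneqq\frac12\int_{(\R^\d)^2\setminus\triangle}\g\big(x-y+t(v(x)-v(y))\big)\,d\nu_N^{\otimes2}.
\end{equation}
A \emph{commutator estimate} of order $n$ is a bound, in terms of the energy, for
\begin{equation}
\Qr_n[v]\coloneqq2\Fc^{(n)}(0)=\int_{(\R^\d)^2\setminus\triangle}\nab^{\otimes n}\g(x-y):(v(x)-v(y))^{\otimes n}\,d\nu_N^{\otimes2}.
\end{equation}

The case $n=1$ drives the modulated-energy approach to mean-field limits \cite{Due16,Ser20,NRS22}. Higher orders, and versions localized to the support of $v$, are used for the fluctuations of Coulomb and Riesz gases \cite{LS18,Ser23,PS25}. First-order estimates were obtained by Lebl\'e and Serfaty \cite{LS18} in the planar Coulomb case and by Serfaty \cite{Ser20} in the super-Coulomb range. Second-order estimates appear in \cite{LS18,Ser23,NRS22}.

Rosenzweig and Serfaty \cite{RS26} proved estimates of every order which are localizable and have the optimal additive error $N^{\frac\s\d-1}$. Their proof treats $n=1$ with the stress-energy tensor. For $n\ge2$, it derives a hierarchy of degenerate elliptic equations for iterated commutators and proves $L^2$ and $L^\infty$ estimates for them by induction, using the regularity theory of \cite{FKS82} and, in the global Coulomb case, the Christ--Journ\'e theorem \cite{CJ87}. It then mollifies the charges and controls the resulting errors by a multiscale argument.

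Hess-Childs, Rosenzweig and Serfaty \cite{HCRS25} later found another proof for $n=1$, based on Kato--Ponce inequalities. It covers all $0\le\s<\d$, but it is not localized and asks more than Lipschitz regularity of $v$. Lee and Rose \cite{LR26} extended the first-order stress-tensor argument to superpositions of Yukawa kernels. See \cite{Ros25,HCRS26} for recent accounts. To our knowledge, the proof in \cite{RS26} has remained the only one of the sharp estimates at all orders. The purpose of this paper is to replace it by an elementary argument that is the same for every $n$.

\subsection{The functional inequalities}
We write $\|\nab v\|_{L^\infty}$ for the Lipschitz constant of $v$. In both theorems, $C$ depends only on $\d$ and $\s$.

\begin{thm}[Global estimates]\label{thm:global}
Assume \eqref{eq:mu} and let $\la\coloneqq(N\|\mu\|_{L^\infty})^{-1/\d}$. For every Lipschitz vector field $v$ and every $n\ge1$,
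\begin{equation}\label{eq:global}
|\Qr_n[v]|\le n!\,\big(C\|\nab v\|_{L^\infty}\big)^n\Big(\Fr_N(X_N,\mu)-\frac{\log\la}{2N}\indic_{\s=0}+C\|\mu\|_{L^\infty}\la^{\d-\s}\Big).
\end{equation}
\end{thm}

The localized statement uses the truncated electric potential. Let $\k=0$ if $\s=\d-2$ and $\k=1$ otherwise, and let $\gamma\coloneqq\s+2-\d-\k\in(-1,1)$. We write $X=(x,z)\in\R^\d\times\R^\k$, identify $\R^\d$ with $\{z=0\}$, and extend $\g$ radially to $\R^{\d+\k}$. If $\k=0$, then $\zg$ means $1$. Given $\la>0$, set $\g_\eta\coloneqq\min(\g,\g(\eta))$ and
\begin{equation}\label{eq:ri}
\rs_i\coloneqq\frac14\min\Big(\la,\min_{j\ne i}|x_i-x_j|\Big),\qquad h_{N,\vec\rs}\coloneqq\frac1N\sum_{i=1}^N\g_{\rs_i}(\cdot-x_i)-\g*\mu .
\end{equation}

\begin{thm}[Localized estimates]\label{thm:local}
Assume \eqref{eq:mu}. Let $\Omega\subset\R^\d$ be closed and let $\la>0$ satisfy $N\la^\d\|\mu\|_{L^\infty(\Omega)}\le1$. Let $v$ be a Lipschitz vector field such that $\Omega$ contains the $\la$-neighborhood of $\supp\nab v$. For every $n\ge1$,
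\begin{equation}\label{eq:local1}
|\Qr_n[v]|\le n!\,\big(C\|\nab v\|_{L^\infty}\big)^n\int_{\Omega\times\R^\k}\zg|\nab h_{N,\vec\rs}|^2 .
\end{equation}
If moreover $v$ vanishes outside $\Omega$, then for every $\ell\ge\la$,
\begin{equation}\label{eq:local2}
|\Qr_n[v]|\le n!\,C^n\big(\|\nab v\|_{L^\infty}+\ell^{-1}\|v\|_{L^\infty}\big)^n\int_{\Omega\times[-\ell,\ell]^\k}\zg|\nab h_{N,\vec\rs}|^2 .
\end{equation}
\end{thm}

\begin{remark}[Comparison with \cite{RS26}]
For $n=1$, \eqref{eq:global} is the first inequality of \cite[Theorem 1.1]{RS26}. For $n\ge2$, the bound given there is the right-hand side of \eqref{eq:global}, with an unspecified dependence on $n$, plus further nonnegative terms. Thus Theorem \ref{thm:global} contains that theorem.

In \cite[Theorem 1.2]{RS26}, $\la=(N\|\mu\|_{L^\infty(\Omega)})^{-1/\d}$, the set $\Omega$ represents the support of $v$, and $\ell\ge\la$ is the size of that support. Then $\|v\|_{L^\infty}\le C\ell\|\nab v\|_{L^\infty}$, so the prefactor in \eqref{eq:local2} is at most $n!(C\|\nab v\|_{L^\infty})^n$. For $n=1$, this is their estimate without its additive error. For $n\ge2$, they take $v\in C^{2n-1,1}$ supported in a ball of radius $\ell$, and their prefactor is a sum of nonnegative terms, one of which is $(\ell\|\nab^{\otimes2}v\|_{L^\infty})^n$. Since $\|\nab v\|_{L^\infty}\le C\ell\|\nab^{\otimes2}v\|_{L^\infty}$, this estimate also follows from \eqref{eq:local2}.

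One point of interpretation should be made explicit. The hypothesis on $\Omega$ in the first-order part of \cite[Theorem 1.2]{RS26} mentions only $\supp\nab v$. Under that hypothesis alone we have \eqref{eq:local1}, which implies their inequality when $\k=0$. When $\k=1$, restricting to $|z|\le\ell$ relies on the convention that $\Omega$ also contains the support of $v$. Appendix \ref{app} shows that the inequality can fail without it.
\end{remark}

\subsection{Proof method: a complex change of variables}
The function $\Fc$ is holomorphic near $t=0$. By Cauchy's inequality, it is enough to bound $|\Fc(t)-\Fc(0)|$ on a disk of radius comparable to $1/\|\nab v\|_{L^\infty}$.

The kernel in \eqref{eq:Ft} is the Green function of an operator $-\Div(\zg A\nab\cdot)$, where the matrix $A$ is close to $\I$ and equals $\I$ wherever the transport is locally constant. Suppose for a moment that the charge $\nu_N$ were smooth, with potential $h$ for the original kernel and $u$ for the transported one. Then $\Div(\zg A\nab u)=\Div(\zg\nab h)$. Testing against $\overline{u-h}$ bounds $\nab(u-h)$ by the $L^2$ norm of $\nab h$ on $\{A\ne\I\}$. The same local quantity therefore controls the difference of the two energies.

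For point charges, we truncate the potential of $x_i$ using its own transport $V_i$, which is a pure translation near $x_i$ and agrees with the given one at distance $2\rs_i$ and beyond. The truncated potential is then exact outside a small ball. By the symmetry of the Green function, the truncation does not change the interaction between distinct points. All the errors are single-particle terms of size $\rs_i^{-\s}/N^2$, and these are bounded by the electric energy near $x_i$.

Most ingredients have a history. The extension is that of Caffarelli and Silvestre \cite{CS07}. The truncation and the electric formulation come from \cite{PS17}, and the radii $\rs_i$ from \cite{LS18,Ser20}. The global bound in Proposition \ref{prop:control} is known \cite{Ser20,RS26}, and we reprove it by the usual smearing argument, which goes back to Onsager \cite{Ons39}. Generating commutators as Taylor coefficients is classical for the Cauchy integral \cite{Cal77}, as is proving analyticity by pulling back to a fixed geometry, for instance for Dirichlet--Neumann operators \cite{NR01}. Making a vector field constant near singularities is a familiar device in stress-tensor arguments for vortices.

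The closest earlier arguments are in the appendices of \cite{LS18,Ser23}, where electric fields are transported by a real change of variables to expand the Coulomb energy to low order, and in \cite[Appendix A]{RS26}, where transported commutators are differentiated inductively when $\gamma=0$. What we add is the use of complex $t$ together with the truncation by the fields $V_i$.

\subsection{Organization of the article}
Section \ref{sec:ME} establishes the electric formulation for the transported kernel and two bounds on the truncated energy. Section \ref{sec:main} contains the main estimate. Section \ref{sec:FI} deduces the theorems. Appendix \ref{app} gives the counterexample mentioned above and is not used elsewhere.

\subsection{Notation}
The letter $C$ denotes constants depending only on $\d,\s$, unless stated otherwise. The dot product on $\C^{\d+\k}$ is bilinear, and matrices carry the operator norm. For complex vector fields $a,b$ and $U\subset\R^{\d+\k}$, we set
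\[
\ip ab\coloneqq\int_{\R^{\d+\k}}\zg\,a\cdot b,\qquad \|a\|_U^2\coloneqq\int_U\zg|a|^2,\qquad \|a\|\coloneqq\|a\|_{\R^{\d+\k}} .
\]
We also set $\f_\eta\coloneqq\g-\g_\eta\ge0$, and
\[
E\coloneqq\nab h_{N,\vec\rs},\qquad B_i\coloneqq B(x_i,2\rs_i),\qquad \theta_i(X)\coloneqq\min\Big(1,\Big(\frac{|X-x_i|}{\rs_i}-1\Big)_+\Big).
\]
The open balls $B_i\subset\R^{\d+\k}$ are pairwise disjoint. The cutoff $\theta_i$ equals $0$ in $B(x_i,\rs_i)$ and $1$ outside $B_i$.

\section{The modulated energy}\label{sec:ME}
In Sections \ref{sec:ME} and \ref{sec:main}, we assume that $\mu$ has compact support, and $\la>0$ is a free parameter. The support assumption is removed in Section \ref{sec:FI}.

\subsection{The transported Green function}
Since $\d+\k+\gamma=\s+2$, in polar coordinates centered at a point of $\R^\d$ we have
\begin{equation}\label{eq:polar}
\zg\,dX=\rho^{\s+1}\,d\rho\,d\sigma(\omega),
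\end{equation}
where $\sigma$ is a finite positive measure on the unit sphere. Let $\cd$ be its mass. As $\partial_\rho\g=-\rho^{-\s-1}$, integration along rays gives
\begin{equation}\label{eq:fund}
\ip{\nab\g(\cdot-y)}{\nab\phi}=\cd\,\phi(y),\qquad \ip{\nab\g_\eta(\cdot-y)}{\nab\phi}=\int\phi(y+\eta\omega)\,d\sigma(\omega)
\end{equation}
for $y\in\R^\d$, $\eta>0$ and compactly supported Lipschitz $\phi$.

Let $V:\R^{\d+\k}\to\R^\d\times\{0\}^\k$ satisfy $\|\nab V\|_{L^\infty}\le3$, and let $t\in\C$ with $|t|\le\tau$. Writing $DV$ for the Jacobian matrix, put
\[
\Phi\coloneqq\I+tV,\qquad M\coloneqq\I+t\,DV,\qquad A\coloneqq(\det M)\,M^{-1}M^{-T}.
\]
We fix $\tau=\tau(\d)\in(0,\frac1{12})$ so small that the complex symmetric matrix $A$ always satisfies
\begin{equation}\label{eq:A}
|A-\I|\le\tfrac12 ,
\end{equation}
and we call such a pair $(t,V)$ \emph{admissible}.

For $X\ne Y$, the vector $\xi\coloneqq\Phi(X)-\Phi(Y)$ satisfies $\big|\xi\cdot\xi-|X-Y|^2\big|\le\frac9{16}|X-Y|^2$. Using the principal branch, we may therefore define
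\[
G(X,Y)\coloneqq\g(\xi)\coloneqq\begin{cases}\frac1\s(\xi\cdot\xi)^{-\s/2},&\s\ne0,\\ -\frac12\log(\xi\cdot\xi),&\s=0.\end{cases}
\]
This kernel is symmetric and holomorphic in $t$, and $\nab_XG=M(X)^T\nab\g(\xi)$. Hence
\begin{equation}\label{eq:Gbounds}
|G(X,Y)-\g(X-Y)|\le C|X-Y|^{-\s},\qquad |\nab_XG(X,Y)|\le C|X-Y|^{-\s-1}.
\end{equation}
The complex conjugate of $G$ is the kernel of $(\bar t,V)$. We write $G\mu\coloneqq\int G(\cdot,y)\,d\mu(y)$.

\begin{lemma}\label{lem:green}
Let $(t,V)$ be admissible and $y\in\R^\d$. Then
\begin{equation}\label{eq:green}
\ip{A\nab G(\cdot,y)}{\nab\phi}=\cd\,\phi(y)
\end{equation}
whenever $\phi$ is a linear combination of functions of the forms $\zeta$, $\zeta G'(\cdot,x)$ and $\zeta G'\mu$. Here $\zeta$ is Lipschitz with compact support, $x\in\R^\d\setminus\{y\}$, and $G'$ is the kernel of any admissible pair. The identity may be integrated in $y$ against $\mu$, and $\zg|\nab G\mu|^2$ is locally integrable.
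\end{lemma}

\begin{proof}
Let $\phi=\zeta$. For real $t$, the map $\Phi$ is a bi-Lipschitz homeomorphism which preserves $z$. Changing variables by $\Phi$ turns \eqref{eq:green} into the first identity of \eqref{eq:fund}, at the point $\Phi(y)$ and for the function $\zeta\circ\Phi^{-1}$. The left-hand side of \eqref{eq:green} is holomorphic in $t$ by \eqref{eq:Gbounds}, so the identity extends to complex $t$.

For the other test functions, we use that for $x\ne y$ in $\R^\d\cap B(0,L)$,
\begin{equation}\label{eq:two}
\int_{B(0,L)}\zg|X-x|^{-\s-1}|X-y|^{-\s-1}\,dX\le C_L\big(1+|\g(x-y)|\big).
\end{equation}
Indeed, by symmetry we may restrict to $|X-x|\le|X-y|$, and then \eqref{eq:polar} bounds the integral by $C\int_0^{2L}\max(\rho,\frac12|x-y|)^{-\s-1}d\rho$.

Now replace $\xi\cdot\xi$ by $\xi\cdot\xi+\epsilon^2$ in the definition of $G'$. This makes $\zeta G'(\cdot,x)$ Lipschitz, with gradient $O(|X-x|^{-\s-1})$ uniformly in $\epsilon\le1$. By \eqref{eq:two} and dominated convergence, \eqref{eq:green} holds for $\phi=\zeta G'(\cdot,x)$. The right-hand side of \eqref{eq:two} is integrable against $|\mu|$ in either variable, uniformly in the other. The remaining assertions thus follow from Fubini's theorem.
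\end{proof}

\subsection{Electric formulation}
The next identity holds for an arbitrary truncation of the potentials of the points.

\begin{lemma}\label{lem:identity}
Let $(t,V)$ be admissible. Suppose that $G(\cdot,x_i)=T_i+S_i$ for each $i$, with $T_i$ locally Lipschitz and $S_i$ compactly supported. Let $u\coloneqq\frac1N\sum_iT_i-G\mu$. Then $\|\nab u\|<\infty$ and
\begin{multline}\label{eq:identity}
\frac1\cd\ip{A\nab u}{\nab u}=\int_{(\R^\d)^2\setminus\triangle}G\,d\nu_N^{\otimes2}+\frac1{N^2}\sum_iT_i(x_i)+\frac2N\sum_i\int S_i\,d\mu\\
-\frac1{N^2}\sum_{i\ne j}S_i(x_j)-\frac1{\cd N^2}\sum_{i,j}\ip{A\nab S_i}{\nab T_j}.
\end{multline}
If $\supp S_i\subset\overline{B_i}$ for every $i$, then all the terms with $i\ne j$ in the second line vanish.
\end{lemma}

\begin{proof}
Since $\nu_N$ has mass zero, $u(X)=\int(G(X,y)-G(X,0))\,d\nu_N(y)$ for large $|X|$. The mean value theorem, applied to $\g(\xi)$ and $\nab\g(\xi)$, gives
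\begin{equation}\label{eq:decay}
u=O(|X|^{-\s-1}),\qquad \nab u=O(|X|^{-\s-2})\qquad\text{as }|X|\to\infty .
\end{equation}
Thus $\|\nab u\|<\infty$, by \eqref{eq:polar} and Lemma \ref{lem:green}. Moreover, in the pairing of $\nab u$ with any field of size $O(|X|^{-\s-2})$, cutting off $u$ at radius $L$ produces an error $O(L^{-\s-2})$, which tends to zero.

We have $\nab u=\int\nab G(\cdot,y)\,d\nu_N(y)-\frac1N\sum_i\nab S_i$. Using \eqref{eq:green} with such a cutoff of $u$ and letting $L\to\infty$, we find
\[
\ip{A\nab u}{\nab u}=\cd\int u\,d\nu_N-\frac1N\sum_i\ip{A\nab S_i}{\nab u}.
\]
By the symmetry of $A$ and \eqref{eq:green} with $\phi=S_i$,
\[
\ip{A\nab S_i}{\nab u}=\frac1N\sum_j\ip{A\nab S_i}{\nab T_j}-\cd\int S_i\,d\mu .
\]
By the definition of $u$,
\[
\int u\,d\nu_N=\int_{(\R^\d)^2\setminus\triangle}G\,d\nu_N^{\otimes2}+\frac1{N^2}\sum_iT_i(x_i)-\frac1{N^2}\sum_{i\ne j}S_i(x_j)+\frac1N\sum_i\int S_i\,d\mu .
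\]
These three relations give \eqref{eq:identity}. Under the last assumption, for $j\ne i$ we have $S_i(x_j)=0$, and $T_j=G(\cdot,x_j)$ in $B_i$. Hence $\ip{A\nab S_i}{\nab T_j}=\cd S_i(x_j)=0$ by \eqref{eq:green}.
\end{proof}

Take $t=0$ and $T_i=\g_{\rs_i}(\cdot-x_i)$. Then $\nab S_i\cdot\nab T_i=0$ a.e., and we recover the usual formula
\begin{equation}\label{eq:electric}
\frac1\cd\|E\|^2=2\Fr_N(X_N,\mu)+\frac1{N^2}\sum_i\g(\rs_i)+\frac2N\sum_i\int\f_{\rs_i}(\cdot-x_i)\,d\mu .
\end{equation}
The first step of the proof, in the absence of points, also shows that
\begin{equation}\label{eq:smooth}
\|\nab\g*\nu\|^2=\cd\int_{(\R^\d)^2}\g(x-y)\,d\nu^{\otimes2}
\end{equation}
for every bounded, compactly supported real density $\nu$ of mass zero.

\subsection{Local and global energy control}

\begin{prop}\label{prop:control}
If $|\mu|\le1/(N\la^\d)$ a.e.\ in $B_i\cap\R^\d$, then
\begin{equation}\label{eq:self}
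\frac{\rs_i^{-\s}}{N^2}\le C\|E\|_{B_i}^2 .
\end{equation}
If $|\mu|\le1/(N\la^\d)$ a.e.\ in $\bigcup_iB(x_i,\la)\cap\R^\d$, then
\begin{equation}\label{eq:coer}
\|E\|^2\le C\Big(\Fr_N(X_N,\mu)-\frac{\log\la}{2N}\indic_{\s=0}+\frac{C\la^{-\s}}N\Big).
\end{equation}
\end{prop}

\begin{proof}
Let $\zeta\coloneqq1-\theta_i$. No truncation is active in the annulus $B_i\setminus B(x_i,\rs_i)$, so \eqref{eq:fund} gives
\[
\ip E{\nab\zeta}=\cd\Big(\frac1N-\int\zeta\,d\mu\Big).
\]
We have $\int_{\R^\d}\zeta\le\frac\pi4(4\rs_i)^\d\le\frac\pi4\la^\d$. Indeed, for $\d=1$ the integral equals $3\rs_i$, and for $\d\ge2$ a ball fills at most a fraction $\frac\pi4$ of its circumscribed cube. Hence $\ip E{\nab\zeta}\ge\cd(1-\frac\pi4)/N$. Since $\|\nab\zeta\|^2\le C\rs_i^\s$ by \eqref{eq:polar}, the Cauchy--Schwarz inequality gives \eqref{eq:self}.

We turn to \eqref{eq:coer}. By scaling, $|\int\f_\eta(\cdot-x_i)\,d\mu|\le C\la^{-\s}/N$ for $\eta\le\la$. Apply \eqref{eq:identity} with $t=0$ and $T_i=\g_\la(\cdot-x_i)$, so that $S_i=\f_\la(\cdot-x_i)\ge0$. The left-hand side is nonnegative. So is each $\ip{\nab S_i}{\nab T_j}$, by the second identity of \eqref{eq:fund} with $\phi=\min(S_i,m)$ and $m\to\infty$. Finally, $\sum_{j\ne i}S_i(x_j)\ge\g(4\rs_i)-\g(\la)$ by the definition of $\rs_i$. Therefore
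\[
\frac1{N^2}\sum_i\g(4\rs_i)\le2\Fr_N(X_N,\mu)+\frac{2\g(\la)}N+\frac{C\la^{-\s}}N .
\]
Inserting this in \eqref{eq:electric} and using $\g(r)=4^\s\g(4r)+(\log4)\indic_{\s=0}$, we obtain
\[
\frac1\cd\|E\|^2\le2(1+4^\s)\Fr_N(X_N,\mu)+\frac{2\cdot4^\s\,\g(\la)}N+\frac{C\la^{-\s}}N .
\]
This is \eqref{eq:coer}, both for $\s=0$ and for $\s\ne0$.
\end{proof}

\section{The energy along a complex transport}\label{sec:main}
Let $V:\R^{\d+\k}\to\R^\d\times\{0\}^\k$ be an extension of $v$ with $\|\nab V\|_{L^\infty}\le1$. By \eqref{eq:Gbounds}, the function $\Fc$ of \eqref{eq:Ft} extends holomorphically to $|t|<\tau$, as $\Fc(t)=\frac12\int_{(\R^\d)^2\setminus\triangle}G\,d\nu_N^{\otimes2}$. Define
\begin{equation}\label{eq:U}
J\coloneqq\{i:B_i\cap\supp\nab V\ne\emptyset\},\qquad U\coloneqq\supp\nab V\cup\bigcup_{i\in J}B_i .
\end{equation}

\begin{prop}\label{prop:main}
Suppose that $|\mu|\le1/(N\la^\d)$ a.e.\ in $B_i\cap\R^\d$ for every $i\in J$. Then
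\begin{equation}
|\Fc(t)-\Fc(0)|\le C\|E\|_U^2\qquad\text{for all }t\in\C\text{ with }|t|<\tau .
\end{equation}
\end{prop}

\begin{proof}
Fix $t$, and let $A,G$ be associated to $(t,V)$. By \eqref{eq:self} and the disjointness of the balls,
\begin{equation}\label{eq:Sigma}
\Sigma\coloneqq\frac1{N^2}\sum_{i\in J}\rs_i^{-\s}\le C\|E\|_U^2 .
\end{equation}

\medskip
\textbf{Step 1: the truncation.} For each $i$, let
\[
V_i\coloneqq V(x_i)+\theta_i\,(V-V(x_i)).
\]
Then $\|\nab V_i\|_{L^\infty}\le3$, so $(t,V_i)$ is admissible. Let $A_i,G_i$ be its matrix and kernel. Since $V_i=V(x_i)$ in $B(x_i,\rs_i)$ and $V_i=V$ outside $B_i$,
\begin{equation}\label{eq:match}
\big(A_i,\,G_i(\cdot,x_i)\big)=\begin{cases}\big(\I,\,\g(\cdot-x_i)\big)&\text{in }B(x_i,\rs_i),\\ \big(A,\,G(\cdot,x_i)\big)&\text{outside }B_i .\end{cases}
\end{equation}
If $i\notin J$, then $V$ is constant in $B_i$, and $V_i=V$ everywhere. We set
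\[
T_i\coloneqq G_i(\cdot,x_i)-\f_{\rs_i}(\cdot-x_i),\qquad S_i\coloneqq G(\cdot,x_i)-T_i,\qquad u\coloneqq\frac1N\sum_iT_i-G\mu .
\]
Thus $T_i$ equals $\g(\rs_i)$ in $B(x_i,\rs_i)$ and $G_i(\cdot,x_i)$ elsewhere. It is Lipschitz, with $|\nab T_i|\le C\rs_i^{-\s-1}$, and $\supp S_i\subset\overline{B_i}$.

\medskip
\textbf{Step 2: reduction to the electric energy.} Subtracting \eqref{eq:electric} from \eqref{eq:identity} gives the exact relation
\begin{multline}\label{eq:diff}
2\cd\big(\Fc(t)-\Fc(0)\big)=\ip{A\nab u}{\nab u}-\ip EE\\
-\frac{2\cd}N\sum_i\int(G-G_i)(\cdot,x_i)\,d\mu+\frac1{N^2}\sum_i\ip{A\nab S_i}{\nab T_i}.
\end{multline}
The terms with $i\notin J$ vanish, because then $G_i=G$ and $\nab S_i=0$ outside $B(x_i,\rs_i)$, while $\nab T_i=0$ inside.

Let $i\in J$. The function $(G-G_i)(\cdot,x_i)$ vanishes outside $B_i$ and is bounded by $C|\cdot-x_i|^{-\s}$, by \eqref{eq:Gbounds}. Its integral against $\mu$ is therefore at most $C\rs_i^{\d-\s}/(N\la^\d)\le C\rs_i^{-\s}/N$ in modulus. Next, $A\nab S_i\cdot\nab T_i$ vanishes outside the annulus $B_i\setminus B(x_i,\rs_i)$ and is bounded there by $C\rs_i^{-2\s-2}$. As $\int_{B_i}\zg=C\rs_i^{\s+2}$, we get $|\ip{A\nab S_i}{\nab T_i}|\le C\rs_i^{-\s}$. Hence the second line of \eqref{eq:diff} is at most $C\Sigma$ in modulus.

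\medskip
\textbf{Step 3: the equation.} Define
\[
R\coloneqq\frac1N\sum_i(A-A_i)\nab T_i,\qquad Z\coloneqq R-(A-\I)\nab u,\qquad P\coloneqq\nab u-E .
\]
The $i$-th term of $R$ vanishes outside $B_i$, and everywhere if $i\notin J$. Hence $R$ and $Z$ vanish a.e.\ outside $U$, and $\|R\|^2\le C\Sigma$.

By \eqref{eq:match}, we have $A_i\nab T_i-\nab\g_{\rs_i}(\cdot-x_i)=A_i\nab G_i(\cdot,x_i)-\nab\g(\cdot-x_i)$ a.e., both sides being zero in $B(x_i,\rs_i)$. Therefore
\begin{align*}
P-Z&=A\nab u-R-E\\
&=\frac1N\sum_i\big[A_i\nab G_i(\cdot,x_i)-\nab\g(\cdot-x_i)\big]-\int\big[A\nab G(\cdot,y)-\nab\g(\cdot-y)\big]\,d\mu(y).
\end{align*}
By Lemma \ref{lem:green}, each bracket pairs to zero with $\nab(\zeta\phi)$, where $\zeta$ is a cutoff and $\phi$ is any of $u$, $\bar u$, $h_{N,\vec\rs}$. These three functions satisfy \eqref{eq:decay}, and $P-Z=O(|X|^{-\s-2})$, so the cutoff may be removed. We obtain
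\begin{equation}\label{eq:orth}
\ip P{\nab\phi}=\ip Z{\nab\phi}\qquad\text{for }\phi\in\{u,\ \bar u,\ h_{N,\vec\rs}\}.
\end{equation}

\medskip
\textbf{Step 4: the energy estimate.} Since $\bar P=\nab\bar u-\nab h_{N,\vec\rs}$, \eqref{eq:orth} gives $\|P\|^2=\ip Z{\bar P}$. Together with \eqref{eq:A}, this yields
\[
\|P\|\le\|Z\|\le\|R\|+\tfrac12\|E\|_U+\tfrac12\|P\| .
\]
All these norms are finite, so by \eqref{eq:Sigma},
\begin{equation}\label{eq:PZ}
\|P\|\le\|Z\|\le2\|R\|+\|E\|_U\le C\|E\|_U .
\end{equation}
Using \eqref{eq:orth} once more,
\begin{align*}
\ip{A\nab u}{\nab u}-\ip EE&=\ip{(A-\I)\nab u}{\nab u}+\ip P{\nab u+E}\\
&=\ip{(A-\I)\nab u}{\nab u}+\ip Z{\nab u+E}=\ip R{E+P}+\ip ZE .
\end{align*}
As $R$ and $Z$ vanish outside $U$, \eqref{eq:PZ} bounds the last expression by $C\|E\|_U^2$. Combining this with Step 2 and \eqref{eq:Sigma} completes the proof.
\end{proof}

\section{The functional inequalities}\label{sec:FI}

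\subsection{Removing the support assumption}
Let $V:\R^{\d+\k}\to\R^\d\times\{0\}^\k$ be any Lipschitz extension of $v$. Define $J,U$ by \eqref{eq:U}, and suppose that $|\mu|\le1/(N\la^\d)$ a.e.\ in $B_i\cap\R^\d$ for $i\in J$. We claim that
\begin{equation}\label{eq:master}
|\Qr_n[v]|\le n!\,\big(C\|\nab V\|_{L^\infty}\big)^n\|E\|_U^2\qquad\text{for all }n\ge1 .
\end{equation}
By homogeneity, we may assume $\|\nab V\|_{L^\infty}=1$. If $\mu$ has compact support, \eqref{eq:master} is then Cauchy's inequality for $\Fc-\Fc(0)$ on the disk $|t|<\tau$, combined with Proposition \ref{prop:main}.

We now extend \eqref{eq:master} and \eqref{eq:coer} to every $\mu$ satisfying \eqref{eq:mu}. Keep $\la$ and the $\rs_i$ fixed. Choose a bounded, compactly supported probability density $\mu_*$ vanishing on $\bigcup_iB(x_i,\la)$, and set
\[
\mu_m\coloneqq\mu\indic_{|x|<m}+\Big(\int_{|x|\ge m}\mu\Big)\mu_* .
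\]
Then $\mu_m$ has mass one and compact support, and $\mu_m\to\mu$ pointwise. For large $m$, we have $|\mu_m|\le|\mu|+\mu_*$, and $\mu_m=\mu$ on $\bigcup_iB(x_i,\la)$. So the required density bounds hold for $\mu_m$.

By \eqref{eq:mu}, $\int|\g(x-y)|\,d|\mu|(y)$ is finite for some $x$, and hence locally bounded in $x$. Thus $|\g(x-y)|$ and $|x-y|^{-\s}$ are integrable off the diagonal for $(\frac1N\sum_i\delta_{x_i}+|\mu|+\mu_*)^{\otimes2}$. By dominated convergence, $\Fr_N$ and $\Qr_n[v]$ computed with $\mu_m$ converge to their values for $\mu$. The corresponding truncated fields $E_m$ converge to $E$ a.e., because $\nab\g$ is bounded away from the origin. By \eqref{eq:smooth} and dominated convergence,
\[
\|E_m-E_{m'}\|^2=\cd\int_{(\R^\d)^2}\g(x-y)\,d(\mu_m-\mu_{m'})^{\otimes2}\longrightarrow0\qquad\text{as }m,m'\to\infty .
\]
Hence $\|E_m-E\|\to0$, and both inequalities pass to the limit.

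\subsection{Main proofs}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Here $|\mu|\le1/(N\la^\d)$ a.e., and $\la^{-\s}/N=\|\mu\|_{L^\infty}\la^{\d-\s}$. Apply \eqref{eq:master} with $V(x,z)=(v(x),0)$, and bound $\|E\|_U^2\le\|E\|^2$ by \eqref{eq:coer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
First take $V(x,z)=(v(x),0)$. If $i\in J$, then the projection of $B_i$ onto $\R^\d$ meets $\supp\nab v$ and has diameter $4\rs_i\le\la$, so it lies in $\Omega$. Thus the density bound holds and $U\subset\Omega\times\R^\k$. Now \eqref{eq:master} gives \eqref{eq:local1}, and also \eqref{eq:local2} if $\k=0$.

For \eqref{eq:local2} with $\k=1$, take $V(x,z)=\chi(z/\ell)(v(x),0)$, where $\chi(z)\coloneqq\min(1,(2-2|z|)_+)$. Then
\[
\|\nab V\|_{L^\infty}\le\|\nab v\|_{L^\infty}+2\ell^{-1}\|v\|_{L^\infty},\qquad \supp V\subset\Omega\times[-\ell,\ell].
\]
Since $2\rs_i\le\ell/2$, every $B_i$ lies in $\{|z|<\ell/2\}$, where $V$ agrees with the previous extension. So $J$ is unchanged and $U\subset\Omega\times[-\ell,\ell]$. We conclude again by \eqref{eq:master}.
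\end{proof}

\appendix
\section{The support condition in the localized estimate}\label{app}
We show that \eqref{eq:local2} can fail if $\Omega$ only contains a neighborhood of $\supp\nab v$. This is so even for $n=1$, and even if one adds an error depending on $X_N$ and on the restriction of $\mu$ to the $\frac\la4$-neighborhood of $\Omega$. The example uses signed densities, which are allowed both here and in \cite{RS26}.

Let $\d=1$ and $\s=0$, so that $\k=1$ and $\gamma=0$, and identify $\R^2$ with $\C$. Take
\[
\Omega=\{1\le|x|\le4\},\qquad \ell=4,\qquad v(x)=\min(1,(3-|x|)_+),\qquad K=\Omega\times[-\ell,\ell].
\]
Fix $X_N$ and a compactly supported $\mu_0$ with $\la=(N\|\mu_0\|_{L^\infty(\Omega)})^{-1}\le\frac12$. Then $\Omega$ contains the $2\la$-neighborhood of $\supp\nab v$. Let $\nu_1$ be a bounded probability density on $[-\frac12,\frac12]$, and let $\nu_2$ be a bounded real density of mass $-1$ on $[5,7]$. Write $\mathcal C\nu(w)\coloneqq\int\frac{d\nu(y)}{w-y}$, so that $|\nab\g*\nu|=|\mathcal C\nu|$.

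Suppose that the estimate held. Applying it to $\mu=\mu_0+m(\nu_1+\nu_2)$, dividing by $m^2$ and letting $m\to\infty$, we would get
\begin{equation}\label{eq:false}
2\Big|\int\mathcal C\nu_2\,d\nu_1\Big|\le C\int_K|\mathcal C\nu_1+\mathcal C\nu_2|^2 .
\end{equation}
Let $H$ equal $-\mathcal C\nu_1$ near $K$ and $1$ near $[-\frac12,\frac12]$. The compact set $K\cup[-\frac12,\frac12]$ has connected complement. By Runge's theorem, $(w-6)^2\big(H+(w-6)^{-1}\big)$ is a uniform limit on this set of polynomials in $(w-6)^{-1}$. Their coefficients can be taken real, since $H(\bar w)=\overline{H(w)}$. So $H$ is a uniform limit of finite sums
\[
-(w-6)^{-1}+\sum_{j\ge2}a_j(w-6)^{-j},\qquad a_j\in\R .
\]
Each sum is the Cauchy transform of a real distribution of mass $-1$ supported at $6$. After mollification, we obtain densities $\nu_2$ for which the left-hand side of \eqref{eq:false} tends to $2$ and the right-hand side tends to $0$, a contradiction.

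\end{document}
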